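\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\spec}{\mathrm{sp}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof that $\mathcal{Z}$ is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the generators and relations of Jacelon and Winter
present the Jiang--Su algebra $\cZ$. The connecting maps of the underlying
inductive system are never diagonalized: the trace is unique because the
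canonical matrix cones are nested, and simplicity is read off from one spectrum
at each stage. The same argument gives their presentation of the stably
projectionless algebra $\cW$, and a presentation of $\cZ$ by $^*$-polynomial and
order relations with no functional calculus.
\end{abstract}
\maketitle

\section{Introduction}

The Jiang--Su algebra $\cZ$, whose tensorial absorption is the regularity
hypothesis in the classification of simple nuclear $\cs$-algebras, was introduced
in \cite{JS} as an inductive limit of dimension drop algebras. R{\o}rdam and
Winter \cite{RW} described the building blocks $Z_{n,n+1}$ by two order zero maps.
Jacelon and Winter \cite{JW} then wrote connecting maps in terms of these
generators, and so obtained an explicit presentation of $\cZ$ itself
\cite[Theorem 3.1]{JW}. A modification of their relations presents the
Razak--Jacelon algebra $\cW$ \cite[Theorem 4.3]{JW}. Obermeyer and Winter \cite{OW}
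have recently adapted the construction to produce a $\cs$-diagonal in $\cZ$.

The proof in \cite{JW} first checks the relations by a calculation with four
cut-off functions. It then decomposes each connecting map into point evaluations,
composes these decompositions, and counts how many of the resulting eigenvalue
functions are constant. In \cite{OW}, too, uniqueness of the trace is arranged by
making certain multiplicities large.

Theorem~\ref{main} below is the theorem of Jacelon and Winter, with their
relations unchanged. We keep their plan, which is to exhibit a simple monotracial
limit of dimension drop algebras and apply the uniqueness theorem of \cite{JS}.
Three observations remove most of the work.
\begin{enumerate}[(1)]
\item The long relation of \cite{JW} factorizes, as \eqref{factor} below. Two of
the four cut-off functions drop out, and the relations can be checked in a few
lines.
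\item A tracial state on $Z_{n,n+1}$ is determined by its restriction to the
canonical cone over $M_n$, yet any two tracial states agree on that cone up to
$O(1/n)$. So a limit in which each cone is mapped into the next has only one
tracial state, whatever the connecting maps may be.
\item Faithfulness of a representation of $Z_{n,n+1}$ is detected by the spectrum
of one positive element, and the relations show directly how this spectrum passes
from one stage to the previous one.
\end{enumerate}
Observation (2) is the main point; it replaces the decomposition and the count
altogether. The criterion in (3) is essentially \cite[Corollary 2.2]{Sato}, and
the numerical estimate that we feed into it is the one used in \cite{JW}. No
result of \cite{JW} is assumed. Apart from standard facts, we quote only the
uniqueness theorems that characterize $\cZ$ and $\cW$, as \cite{JW} does.

Section~\ref{prelim} treats a single building block; it includes a proof of the
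presentation of $Z_{n,n+1}$, which is quoted in \cite{JW}. Section~\ref{secZ}
proves the main theorem and gives a polynomial form of it, Section~\ref{secW}
deduces the result for $\cW$, and Section~\ref{outlook} has two closing comments.
Statement numbers from \cite{JW} refer to its arXiv version.

\section{Preliminaries}\label{prelim}

We write $e_{ij}$ for matrix units, $\tr$ for the normalized trace on a matrix
algebra, and $\spec$ for the spectrum. The following facts about order zero maps
are standard; see \cite{WZ} and \cite[Section 2]{RW}.

Let $\varphi\colon M_n\to A$ be a completely positive contractive (c.p.c.)\ order
zero map, and put $a=\varphi(1)$. Then $\varphi=a\pi(\cdot)$ for a
$^*$-homomorphism $\pi\colon M_n\to A^{**}$ that commutes with $a$ and sends $1$ to
the support projection of $a$. For $F\in C_0(0,1]$ with $0\le F\le1$, the map
$F(\varphi)=F(a)\pi(\cdot)$ is again c.p.c.\ order zero. The assignment
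$F\otimes b\mapsto F(a)\pi(b)$ identifies $C_0(\spec(a)\setminus\{0\})\otimes M_n$
with $\cs(\varphi(M_n))$. In particular, for self-adjoint $r\in M_n$,
\begin{equation}\label{spectra}
\lambda F(t)\in\spec\big(F(\varphi)(r)\big)
\qquad\text{whenever }\lambda\in\spec(r),\ 0\ne t\in\spec(a).
\end{equation}
The c.p.c.\ order zero maps on $M_n$ are exactly the maps $e_{ij}\mapsto b_i^*b_j$
with $0\le b_1\le1$ and $b_ib_j^*=\delta_{ij}b_1^2$, so ``c.p.c.\ order zero''
stands for finitely many $^*$-polynomial and order relations.

On $M_2$, c.p.c.\ order zero maps $\psi$ correspond to contractions $s$ with
$s^2=0$, via $s=\psi^{1/2}(e_{12})$. If $s=(ss^*)^{1/2}u$ is the polar
decomposition in $A^{**}$, then $\psi(e_{11})=ss^*$, $\psi(e_{22})=s^*s$ and
$F(\psi)(e_{12})=F(ss^*)u$.

For coprime $m$ and $n$, the \emph{prime dimension drop algebra} $Z_{m,n}$ consists
of the continuous functions $x\colon[0,1]\to M_m\otimes M_n$ with
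$x(0)\in M_m\otimes1$ and $x(1)\in1\otimes M_n$. Its closed ideals are given by
vanishing on closed subsets of $[0,1]$, and its tracial states are the functionals
$\int\tr\circ\ev_t\,d\mu(t)$ with $\mu$ a probability measure. We use the
following characterization of $\cZ$ (\cite[Theorem 6.2]{JS}, as stated in
\cite[Theorem 2.2]{RW}): \emph{the limit of a sequence of prime dimension drop
algebras with unital connecting maps is isomorphic to $\cZ$ if and only if it is
simple and has a unique tracial state.}

For $n\ge2$, let $Z^{(n)}$ be the universal unital $\cs$-algebra generated by a
c.p.c.\ order zero map $\varphi$ on $M_n$ and an element $s$ such that
\begin{equation}\tag{$\cR_n$}
ss^*=1-a,\qquad s\varphi(e_{11})=s,\qquad\text{where }a=\varphi(1).
\end{equation}
Since $\varphi(e_{11})a=\varphi(e_{11})^2$, we get $sa=s$, hence $s\cdot ss^*=0$
and $s^2=0$. So $s=\psi^{1/2}(e_{12})$ for a unique $\psi$, and $\cR_n$ is
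equivalent to the relations $\psi(e_{11})=1-\varphi(1)$ and
$\psi(e_{22})\varphi(e_{11})=\psi(e_{22})$ of \cite{JW}. The polar part $u$ of $s$
satisfies $u\varphi(e_{11})=u$, and therefore
\begin{equation}\label{polar}
u\pi(e_{11})=u=ua,\qquad uu^*\text{ is the support projection of }1-a.
\end{equation}

The next result comes from \cite[Proposition 5.1]{RW} and
\cite[Proposition 2.1]{Sato}. The proof condenses Sato's.

\begin{prop}\label{block}
Let $H=\C^n\oplus(\C^n\otimes\C^n)$. The formulas
\begin{equation}\label{model}
\varphi(b)(t)=(1-t)b\oplus(b\otimes1),\qquad
s(t)\Big(\xi,\sum_ie_i\otimes\eta_i\Big)=(t^{1/2}\eta_1,0)
\end{equation}
identify $Z^{(n)}$ with the algebra of continuous functions $[0,1]\to B(H)$ whose
values at $0$ and $1$ lie in certain unital copies of $M_n$ and $M_{n+1}$,
respectively. In particular, $Z^{(n)}\cong Z_{n,n+1}$.
\end{prop}

\begin{proof}
The functions \eqref{model} satisfy $\cR_n$, so they define a $^*$-homomorphism
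$Z^{(n)}\to C([0,1],B(H))$. In $Z^{(n)}$, put $c_i=s\varphi(e_{1i})$. From $sa=s$
and $\varphi(b)\varphi(b')=a\varphi(bb')$ we obtain
\[
c_1=s,\qquad c_i(1-a)=0=c_is,\qquad c_i\varphi(e_{jl})=\delta_{ij}c_l,\qquad
c_ic_j^*=\delta_{ij}(1-a).
\]
Hence the $n+1$ summands of $z=(1-a)+\sum_ic_i^*c_i$ are mutually orthogonal, $z$
commutes with each $\varphi(e_{jl})$, and $sz=(1-a)s=zs$. So $z$ is central.

In an irreducible representation, $z$ is a scalar $t\ge0$. If $t=0$, then $s=0$
and $\varphi$ is the standard representation of $M_n$. If $t>0$, the summands of
$z$ are $t$ times equivalent projections with sum $1$, so $t\le1$. Let $K$ be the
range of $1-a$. The unitary
$(\xi,\sum_ie_i\otimes\eta_i)\mapsto\xi+t^{-1/2}\sum_ic_i^*\eta_i$ identifies
$K\oplus(\C^n\otimes K)$ with the representation space. Then $s$ acts as in
\eqref{model}, and $\varphi(b)=\theta(b)\oplus(b\otimes1)$ for an order zero map
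$\theta$ with $\theta(1)=(1-t)1_K$. A decomposition of $\theta$ would decompose the
representation. So $K=\C^n$ and $\theta(b)=(1-t)b$ if $t<1$, while $K=\C$ and
$\theta=0$ if $t=1$.

Thus for each $t\in[0,1]$ there is, up to equivalence, at most one irreducible
representation with $z=t$, and its dimension is $n$, $n(n+1)$ or $n+1$ according
as $t=0$, $0<t<1$ or $t=1$. In \eqref{model} we have $z(t)=t1_H$, so evaluation at
$t$ is a multiple of this representation. Therefore our $^*$-homomorphism is
injective, and its image has the stated fibres. The image contains
$\cs(1,z)=C[0,1]$, so by a partition of unity it contains every continuous function
with values in these fibres. Finally, a path of unitaries moves the two end fibres
to $M_n\otimes1$ and $1\otimes M_{n+1}$.
\end{proof}

We call $C^{(n)}=\cs(\varphi(M_n))\subset Z^{(n)}$ the \emph{cone}, and write
$\tau_0=\tr\circ\ev_0$.

\begin{corollary}\label{cone}
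\leavevmode
\begin{enumerate}[\rm(i)]
\item Tracial states on $Z^{(n)}$ that agree on $C^{(n)}$ are equal.
\item $|\tau(x)-\tau_0(x)|\le2\|x\|/(n+1)$ for every tracial state $\tau$ and every
$x\in C^{(n)}$.
\item If $\sigma$ is a nonzero representation of $Z^{(n)}$, then
$1\in\spec(\sigma(a))$. If $\spec(\sigma(a))=[0,1]$, then $\sigma$ is faithful.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{model}, each $x\in C^{(n)}$ has the form $x(t)=x_t\oplus(x_0\otimes1)$
with $x_t\in M_n$. So if $\tau$ is given by the measure $\mu$, then
\[
\tau(x)=\frac n{n+1}\tr(x_0)+\frac1{n+1}\int\tr(x_t)\,d\mu(t).
\]
This proves (ii). For $x=F(a)$ with $F\in C_0(0,1]$ we have $x_t=F(1-t)1$, so the
values $\tau(F(a))$ determine $\mu$; this proves (i). In (iii), the kernel of
$\sigma$ consists of the functions vanishing on some nonempty closed set $E$, and
$\spec(\sigma(a))$ agrees with $\{1\}\cup(1-E)$ away from $0$.
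\end{proof}

\section{The presentation of the Jiang--Su algebra}\label{secZ}

We begin with the data of \cite{JW}. Fix $p\ge2$ and let $q(k)=p^{3^k}$ for
$k\in\mathbb N$. With $n=q(k)$, identify $M_{q(k+1)}$ with
$M_n\otimes M_n\otimes M_n$ so that $e_{11}=e_{11}\otimes e_{11}\otimes e_{11}$,
and write $1_{n-1}=1_n-e_{nn}$. Define a c.p.c.\ order zero map
$\rho_k\colon M_{q(k)}\to M_{q(k+1)}$ by
\[
\rho_k(b)=b\otimes\Big(1_{n-1}\otimes1_n+\sum_{i=1}^n\frac in\,e_{nn}\otimes e_{ii}\Big),
\]
and put $r_k=\rho_k(1)$. Let $v_{k+1}\in M_{q(k+1)}$ be any partial isometry with
\begin{align*}
v_{k+1}v_{k+1}^*&=1_n\otimes e_{nn}\otimes1_{n-1},\\
v_{k+1}^*v_{k+1}&=e_{11}\otimes(1_{n-1}\otimes1_n+e_{nn}\otimes e_{nn}-e_{11}\otimes e_{11});
\end{align*}
both projections have rank $n^2-n$. Comparing diagonal matrices, and omitting
indices, we see that $\spec(r)=\{1/n,2/n,\dots,1\}$ and
\begin{equation}\label{matrix}
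ve_{11}=0,\qquad v\rho(e_{11})=v,\qquad e_{11}\rho(e_{11})=e_{11},\qquad
(1-r)(1-vv^*)=0.
\end{equation}
Lastly, writing $[x]=\min(\max(x,0),1)$, define functions on $[0,1]$ by
\[
d(t)=[16t/3],\qquad f(t)=[4t-1],\qquad h(t)=[4t-2],\qquad g=f-h.
\]

\begin{thm}[{\cite[Theorem 3.1]{JW}}]\label{main}
Let $\cZ_U$ be the universal unital $\cs$-algebra generated by c.p.c.\ order zero
maps $\varphi_k$ on $M_{q(k)}$ and $\psi_k$ on $M_2$ $(k\in\mathbb N)$ such that
$\varphi_k$ and $s_k=\psi_k^{1/2}(e_{12})$ satisfy $\cR_{q(k)}$ and
\begin{align}
\varphi_k&=f(\varphi_{k+1})\circ\rho_k,\label{link1}\\
s_k&=X_k^{1/2}\,d(\psi_{k+1})(e_{12})+Y_k^{1/2}\,f(\varphi_{k+1})(v_{k+1}),\label{link2}
\end{align}
where
\[
X_k=1-f(\varphi_{k+1})(1)+g(\varphi_{k+1})(1-r_k),\qquad
Y_k=h(\varphi_{k+1})(1-r_k).
\]
Then $\cZ_U\cong\cZ$.
\end{thm}

\begin{proof}
Fix $k$ and work in $Z^{(q(k+1))}$, omitting indices. Let $\hat\varphi$ and $\hat s$
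be the right-hand sides of \eqref{link1} and \eqref{link2}. Then $\hat\varphi$ is
c.p.c.\ order zero, and $\hat a=\hat\varphi(1)=f(a)\pi(r)$ commutes with $a$. Since
$fh=h$ and $X+Y=1-\hat a$, we have
\[
Y=h(a)(1-\hat a),\qquad X=(1-h(a))(1-\hat a).
\]
Moreover $d(\psi)(e_{12})=d(1-a)u$, and $d(1-t)=1$ wherever $h(t)\ne1$. Hence
\begin{equation}\label{factor}
\hat s=(1-\hat a)^{1/2}\,V,\qquad\text{where}\quad
V=(1-h(a))^{1/2}u+h(a)^{1/2}\pi(v).
\end{equation}
So $V$ is the usual cosine--sine interpolation between $u$ and $\pi(v)$. From now
on we use only that $f,h\colon[0,1]\to[0,1]$ are continuous and
\begin{equation}\label{fh}
f\text{ is Lipschitz},\qquad f(0)=0,\qquad h(1)=1,\qquad fh=h.
\end{equation}
These conditions give $f(1)=1$ and $h(0)=0$, and they ensure that
$V\in Z^{(q(k+1))}$.

\begin{claim}\label{c1}
$\hat\varphi$ and $\hat s$ satisfy $\cR_{q(k)}$.
\end{claim}

By \eqref{polar} and \eqref{matrix}, $u\pi(v)^*=u\pi(e_{11}v^*)=0$. Since $h(1)=1$,
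it follows that $VV^*=1-h(a)+h(a)\pi(vv^*)$. Therefore
\[
(1-\hat a)(1-VV^*)=h(a)\,\pi\big((1-r)(1-vv^*)\big)=0,
\]
and so $\hat s\hat s^*=1-\hat a$. Next,
$\hat\varphi(e_{11})=f(a)\pi(\rho(e_{11}))$ acts as a right unit on $u$, because
$uf(a)=u=u\pi(e_{11})$ and $e_{11}\rho(e_{11})=e_{11}$. It acts as a right unit on
$h(a)^{1/2}\pi(v)$, because $fh=h$ and $v\rho(e_{11})=v$. Thus
$\hat s\hat\varphi(e_{11})=\hat s$, proving the claim.

\medskip
We obtain unital $^*$-homomorphisms $\alpha_k\colon Z^{(q(k))}\to Z^{(q(k+1))}$ with
$\alpha_k\circ\varphi_k=\hat\varphi$ and $\alpha_k(s_k)=\hat s$. A solution of the
relations of the theorem is the same thing as a compatible sequence of unital
$^*$-homomorphisms on the $Z^{(q(k))}$. So
$\cZ_U=\varinjlim(Z^{(q(k))},\alpha_k)$. Write
$\alpha_{k,m}\colon Z^{(q(k))}\to Z^{(q(m))}$ and
$\iota_k\colon Z^{(q(k))}\to\cZ_U$ for the induced maps, and $a_k=\varphi_k(1)$.

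\begin{claim}\label{c2}
$\cZ_U$ has a unique tracial state.
\end{claim}

The tracial state space is an inverse limit of nonempty compact spaces, so it
contains some $\tau$. Let $x\in C^{(q(k))}$. By \eqref{link1}, each cone is mapped
into the next, so $\alpha_{k,m}(x)\in C^{(q(m))}$ for all $m>k$.
Corollary~\ref{cone}(ii), applied to $\tau\circ\iota_m$, gives
\[
\tau(\iota_k(x))=\lim_{m\to\infty}\tau_0(\alpha_{k,m}(x)).
\]
The right-hand side does not depend on $\tau$. By Corollary~\ref{cone}(i), neither
does $\tau\circ\iota_k$. As $k$ was arbitrary, the claim follows.

\begin{claim}\label{c3}
$\cZ_U$ is simple.
\end{claim}

Let $\sigma$ be a nonzero representation of $\cZ_U$, and put
$S_k=\{0\}\cup\spec(\sigma(a_k))$. By \eqref{link1} and \eqref{spectra},
\[
S_k\supset\spec(r_k)\cdot f(S_{k+1}).
\]
Now $1\in S_{k+1}$ by Corollary~\ref{cone}(iii), so $S_k$ contains $\spec(r_k)$ and
is $1/q(k)$-dense in $[0,1]$. Also $1\in\spec(r_k)$, so $S_k\supset f(S_{k+1})$.
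The function $f$ maps $[0,1]$ onto itself and has a Lipschitz constant $L$, so
$S_k$ is $L^j/q(k+j)$-dense for every $j$. Hence $S_k=[0,1]$. By
Corollary~\ref{cone}(iii), every $\sigma\circ\iota_k$ is isometric. So $\sigma$ is
isometric, which proves the claim.

\medskip
By Proposition~\ref{block} and the characterization of $\cZ$ recalled in
Section~\ref{prelim}, $\cZ_U\cong\cZ$.
\end{proof}

The proof shows that the relations $\cR_{q(k)}$, \eqref{link1} and $s_k=\hat s$,
with $\hat s$ as in \eqref{factor}, present $\cZ$ for any $f$ and $h$ satisfying
\eqref{fh}. A suitable choice lets us remove the functional calculus. The idea of
doing so by adding generators is taken from \cite[Remark 3.2]{JW}.

\begin{thm}\label{poly}
$\cZ$ is the universal unital $\cs$-algebra generated by c.p.c.\ order zero maps
$\theta_k$ on $M_{q(k)}$, positive elements $x_k,y_k$ and elements $w_k$
$(k\in\mathbb N)$ such that, for all $k$ and all matrix units $b\in M_{q(k)}$,
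\begin{gather}
x_k^2+y_k^2=1,\qquad[x_k,\theta_k(b)]=0,\qquad x_k\theta_k(1)=x_k,\label{p1}\\
w_kw_k^*=y_k^2,\qquad w_kx_k\theta_k(e_{11})=w_k,\label{p2}\\
(1+x_k^2)\theta_k(b)=2\theta_{k+1}(\rho_k(b)),\qquad
w_k=y_k\big(w_{k+1}+x_{k+1}\theta_{k+1}(v_{k+1})\big).\label{p3}
\end{gather}
\end{thm}

\begin{proof}
In this proof, let $f(t)=[2t]$ and $h(t)=[2t-1]$, which satisfy \eqref{fh}. With
$\ell(t)=\max(1-t,1/2)$, we have $2t=(1+h(t))f(t)$ and $1-t=\ell(t)(1-h(t))$. At
each level, change variables by
\[
\theta=f(\varphi),\qquad x=h(a)^{1/2},\qquad y=(1-h(a))^{1/2},\qquad
w=\ell(a)^{-1/2}s.
\]
Then \eqref{p1} holds and $2\varphi=(1+x^2)\theta$. Conversely, given \eqref{p1},
this last equation defines a c.p.c.\ order zero map $\varphi$. At each point of the
joint spectrum of $x$ and $\theta(1)$ we have $x=0$ or $\theta(1)=1$, whence
$x^2=h(a)$ and $\theta=f(\varphi)$. So the change of variables is invertible.

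Under it, $ww^*=y^2$ becomes $ss^*=1-a$. The positive contractions
$x\theta(e_{11})=h(\varphi(e_{11}))^{1/2}$ and $\varphi(e_{11})$ have the same
spectral projection at $1$, so the second relation in \eqref{p2} becomes
$s\varphi(e_{11})=s$. The first relation in \eqref{p3} becomes \eqref{link1}.
Finally, $w=yu$ and $w+x\theta(v)=V$, so the second relation in \eqref{p3},
multiplied by the invertible element $\ell(a_k)^{1/2}$, becomes $s_k=\hat s$.
\end{proof}

\begin{remark}
Theorem~\ref{poly} takes the place of the variant \cite[Theorem 3.3]{JW}, which as
printed in the arXiv version needs a correction. To see why, let $Q_k$ be the
universal unital $\cs$-algebra generated by a c.p.c.\ order zero map $\varphi$ on
$M_{q(k)}$ and a partial isometry $w$ such that $P=ww^*$ commutes with the image of
$\varphi$, $(1-P)\varphi(1)=1-P$ and $w\varphi(e_{11})=w$, $w^2=0$. It is nonzero,
by \eqref{model} at $t=1$. The pair $\varphi\circ\rho_k$, $w+(1-P)\varphi(v_{k+1})$
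in $Q_{k+1}$ satisfies the relations of $Q_k$: use \eqref{matrix}, $v^2=0$,
$e_{11}v=0$ and $[vv^*,\rho(\cdot)]=0$. In $\varinjlim Q_k$, the choices $h_k=P_k$
and $\psi_k^{1/2}(e_{12})=w_k$ solve the relations of that variant. But
$P_k=P_{k+1}+(1-P_{k+1})\varphi_{k+1}(v_{k+1}v_{k+1}^*)$ is a projection different
from $0$ and $1$, which cannot occur in a quotient of $\cZ$. This does not affect
\cite[Theorems 3.1 and 4.3]{JW}.
\end{remark}

\section{The presentation of $\cW$}\label{secW}

For $m\ge2$, let $W_{n,m}$ be the algebra of continuous functions
$x\colon[0,1]\to M_n\otimes M_m$ such that $x(0)=b\otimes1_m$ and
$x(1)=b\otimes1_{m-1}$ for some $b\in M_n$. By Razak's classification \cite{Razak}
(see \cite{Jac}), \emph{$\cW$ is the only simple inductive limit of such algebras
that has a unique tracial state and no unbounded traces.} Traces are understood to
be densely defined and lower semicontinuous.

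Let $W^{(n)}$ be the universal $\cs$-algebra generated by a c.p.c.\ order zero map
$\varphi$ on $M_n$ and an element $s'$ such that
\begin{equation}\tag{$\cR'_n$}
s's'^*=a-a^2,\qquad s'\varphi(e_{11})=s',\qquad\text{where }a=\varphi(1).
\end{equation}
As before, $s'a=s'$ and $s'=\psi'^{1/2}(e_{12})$ for a unique c.p.c.\ order zero map
$\psi'$ on $M_2$. The isomorphism below is \cite[Proposition 4.1]{JW}; we derive it
from the unital case.

\begin{prop}\label{wblock}
The assignment $\varphi\mapsto\varphi$, $s'\mapsto a^{1/2}s$ embeds $W^{(n)}$ in
$Z^{(n)}$, and $W^{(n)}\cong W_{n,n+1}$. Nondegenerate representations and tracial
states of $W^{(n)}$ extend to $Z^{(n)}$. In particular, Corollary~\ref{cone} holds
for $W^{(n)}$.
\end{prop}

\begin{proof}
The pair $\varphi$, $a^{1/2}s$ satisfies $\cR_n'$. In a nondegenerate representation
of $W^{(n)}$, the operator $a$ is injective, since its kernel is annihilated by
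$\varphi(M_n)$, $s'$ and $s'^*$. So if $u$ is the polar part of $s'$, then $uu^*$ is
the support of $1-a$. Hence $\varphi$ and $s=(1-a)^{1/2}u$ satisfy $\cR_n$, and
$s'=a^{1/2}s$. This extends the representation to $Z^{(n)}$, and shows that
$W^{(n)}\to Z^{(n)}$ is injective. The extension generates the same von Neumann
algebra, so tracial states extend by the GNS construction.

Now use \eqref{model}, and put $c_i'=s'\varphi(e_{1i})$. For $j\ge0$, the algebra
$W^{(n)}$ contains
\[
(1-a)^j(a-a^2)+\sum_ic_i'^*(1-a)^jc_i'=z^{j+1}(1-z),
\]
so it contains $C_0(0,1)$. For $0<t<1$, the matrix $a(t)$ is invertible, so the
fibre of $W^{(n)}$ at $t$ is $B(H)$. Thus $W^{(n)}$ contains $J=C_0((0,1),B(H))$.
Since $s'\in J$, we get $W^{(n)}=\varphi(M_n)+J\cong W_{n,n+1}$.
\end{proof}

\begin{thm}[{\cite[Theorem 4.3]{JW}}]\label{mainW}
With the data of Theorem~\ref{main}, let $\cW_U$ be the universal $\cs$-algebra
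generated by c.p.c.\ order zero maps $\varphi_k$ on $M_{q(k)}$ and $\psi_k'$ on $M_2$
$(k\in\mathbb N)$ such that $\varphi_k$ and $s_k'=\psi_k'^{1/2}(e_{12})$ satisfy
$\cR'_{q(k)}$, \eqref{link1} and
\begin{equation}\label{link3}
s_k'=\big(f(\varphi_{k+1})(r_k)\big)^{1/2}
\Big(X_k^{1/2}\,d(\psi'_{k+1})(e_{12})+Y_k^{1/2}\,f(\varphi_{k+1})(v_{k+1})\Big).
\end{equation}
Then $\cW_U\cong\cW$.
\end{thm}

\begin{proof}
In $Z^{(q(k+1))}$ we have $d(\psi')(e_{12})=d(a-a^2)u$. The element $\hat aX$ has the
factor $f(a)(1-h(a))$, and $f(1-h)$ is supported in $[1/4,3/4]$, where
$d(t-t^2)=1=d(1-t)$. So the right-hand side of \eqref{link3} equals
$\hat a^{1/2}\hat s=\alpha_k(s_k')$. Hence $\alpha_k$ maps $W^{(q(k))}$ into
$W^{(q(k+1))}$, and $\cW_U=\varinjlim W^{(q(k))}\subset\cZ_U$.

A nonzero representation of $\cW_U$ is nonzero on $W^{(q(k))}$ for all large $k$.
The proof of Claim~\ref{c3}, applied to these $k$, shows that $\cW_U$ is simple.

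The tracial state of $\cZ_U$ takes a value at least $q(k)/(q(k)+1)$ at $a_k$, so it
restricts to a tracial state on $\cW_U$. Let $\tau$ be any trace on $\cW_U$, and let
$\nu_k$ be the norm of its restriction to $W^{(q(k))}$. Choose a positive
$G\in C_0(0,1]$ that vanishes near $0$ and equals $1$ on $[1/4,1]$. Then
$G(a_{k+1})$ lies in the Pedersen ideal, so it has finite trace. It acts as a unit
on $a_k$, which is strictly positive in $W^{(q(k))}$. Thus $\nu_k<\infty$, and
Corollary~\ref{cone}(ii) gives
\begin{equation}\label{westimate}
\big|\tau(x)-\nu_m\tau_0(\alpha_{k,m}(x))\big|\le\frac{2\nu_m\|x\|}{q(m)+1}
\qquad(x\in C^{(q(k))},\ m>k).
\end{equation}
Take $x=a_k$ and $m=k+1$. Since $\tau_0(\alpha_k(a_k))=\tr(r_k)\ge1-1/q(k)$, we find
\[
\nu_k\ge\tau(a_k)\ge\Big(1-\frac3{2q(k)}\Big)\nu_{k+1}.
\]
As $\sum_k1/q(k)<\infty$, the $\nu_k$ are bounded. By lower semicontinuity, $\tau$
is bounded.

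If $\tau$ is a state, then $\nu_m\to1$, so \eqref{westimate} determines $\tau$ on
every cone. This determines $\nu_k=\lim_j\tau(a_k^{1/j})$, and then
Corollary~\ref{cone}(i) determines $\tau$ on $W^{(q(k))}$. So the tracial state is
unique, and $\cW_U\cong\cW$.
\end{proof}

\section{Outlook}\label{outlook}

\subsection{} The proof of Claim~\ref{c2} applies to any unital inductive system of
algebras $Z^{(n_k)}$ with $n_k\to\infty$ in which each cone is mapped into the next.
The connecting maps of \cite[Section 2.1]{OW} have this property, by their defining
formulas. The limit constructed there therefore has a unique tracial state for
every choice of the parameters, with no growth condition.

\subsection{} Like \cite{JW}, we recognize $\cZ$ through the uniqueness theorem of
\cite{JS}. Jacelon and Winter ask whether strong self-absorption can be proved
directly from a presentation. Other approaches to that property are given in
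\cite{Sch} and \cite{Gha}. We do not know whether the relations of
Theorem~\ref{poly} lead to such a proof.

\end{document}
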